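\documentclass[10pt,twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Li}{Li}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Demagnetization cooling with a dark core: beyond the light-assisted density limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demagnetization cooling of chromium has stopped short of degeneracy because optical pumping destroys atom pairs in a dense cloud.
We show theoretically that this limit is lifted when the light is confined to the wings of the cloud and spin-flipped atoms climb a potential step to reach it.
Within ergodic kinetic theory we derive a closed lower bound on the cooling rate that holds up to the onset of Bose-Einstein condensation.
For a nondegenerate gas we also derive a ceiling for every static pumping geometry, which the scheme approaches asymptotically to within a constant factor.
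With published loss coefficients of $^{52}$Cr and an ideal dark state, the model gives an efficiency above 40 at a density of $10^{20}\,$m$^{-3}$, where the best measured value is about 17.
Starting from a phase space density of 0.02, it reaches the condensation threshold within 5\,s with at least 66\% of the atoms.
\end{abstract}

\maketitle

Laser cooling can now produce degenerate gases of strontium and rubidium with little or no evaporation \cite{Stellmer13,Hu17,Urvoy19,Xin25}.
In these experiments the dense part of the sample is protected from the light by a transparency beam, a carefully chosen detuning, or a lattice.
Strongly magnetic atoms offer another route, which needs only a few photons per atom.
In demagnetization cooling \cite{Kastler50,Hensler05}, a dipolar collision promotes an atom from the dark sublevel $m_J=-J$ to the neighboring bright sublevel, and the motion pays for the Zeeman energy.
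Light with $\sigma^-$ polarization on a $J\to J$ transition brings the atom back, and the emitted photon carries this energy away.
The figure of merit is the efficiency $\chi=-d\ln\mathrm{PSD}/d\ln N$, which compares the gain in phase space density (PSD) with the loss in atom number $N$.

The first demonstration with $^{52}$Cr achieved $\chi\approx11$ \cite{Fattori06}.
Volchkov \textit{et al.} \cite{Volchkov14} reached a density of $5\times10^{19}\,$m$^{-3}$ and a PSD of 0.02, and traced the limit to light-assisted collisions.
The loss per pumping event is proportional to the density, and dimming the light does not reduce it.
R\"uhrig \textit{et al.} \cite{Ruhrig15} then tuned the Condon point onto a node of the scattering wave function and obtained $\chi\ge17$ and about $10^{20}\,$m$^{-3}$.
To our knowledge these values are still the best.
Degeneracy remained out of reach because many molecular states contribute to the loss.
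The model of Ref.~\cite{Hensler05} predicts far larger efficiencies, but it contains neither light-assisted collisions nor quantum statistics.

In this paper, we suppress the loss in a way that does not depend on the molecular potentials.
The spins flip in a dense, dark core and are pumped in the dilute wings, with elastic collisions providing the transport.
The ingredients have precedents: the dark-spot trap \cite{Ketterle93}, the protected core of Ref.~\cite{Stellmer13}, pumping at a state-dependent potential \cite{Pritchard83,Raizen05}, and cooling by endothermic collisions \cite{Ferrari01}.
The open question is whether enough atoms reach the light.
We answer it with a lower bound on the pumping rate, Eq.~(\ref{eq:main}), and show that no static geometry can do much better, Eq.~(\ref{eq:ceiling}).
We then apply the result to chromium and comment on dysprosium.
The work is analytical and includes no experiment or simulation.

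We measure energies in units of $k_BT$.
The dark atoms form an ideal Bose gas of fugacity $z\le1$ in a harmonic potential $V(\mathbf r)$, without a condensate.
Their occupation at energy $y$ is $f_0(y)=(e^y/z-1)^{-1}$ and their density is $n(\mathbf r)$.
With the thermal wavelength $\lambda$ we define $n_c=z/\lambda^3$, which is the peak density for $z\ll1$.
Let $V_\perp$ be the part of $V$ transverse to the magnetic field.
The core is the column $V_\perp<\eta$.
Inside it there is no light, and the bright level lies $x_0$ above the dark level.
Outside it the splitting is $x=x_0+u$, and bright atoms are pumped at the rate $\Gamma_{\rm OP}$ by a balanced pair of hollow beams along the field.
The step $u\ge0$ can be made by another hollow $\sigma^-$ beam, detuned far to the blue of the same line, for which $m_J=-J$ is also dark.
A bright atom needs the energy $s=\eta+u$ to leave the core.

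Each pumping event removes the heat $x-\theta$, where $\theta k_BT$ is the recoil heating per event.
Following Ref.~\cite{Volchkov14}, it also causes the loss of $\mathcal Vn$ atoms on average, with a constant $\mathcal V$ and the local density $n$.
In the light this density is at most $n_p=n_c\Li_{3/2}(e^{-\eta})\approx n_ce^{-\eta}$.
It remains to find the number $j$ of pumping events per atom and unit time.

Our model makes three further assumptions.
First, only two sublevels are kept, as in Refs.~\cite{Hensler05,Volchkov14}, and the bright atoms are a dilute, stationary population in a thermal dark gas.
Second, bright and dark atoms collide elastically with a constant $s$-wave cross section $\sigma$.
Third, the motion is ergodic and faster than collisions and pumping, as in the standard theory of evaporation \cite{Luiten96}.
The bright occupation is then $ze^{-x_0-\e}H(\e)$, where $\e$ is the energy above the bottom of the bright potential and $H=1$ describes spin equilibrium.
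It obeys
\begin{equation}
\int c(\e,\e')[H(\e)-H(\e')]\,d\e'+pH=q\,(1-H),
\label{eq:kin}
\end{equation}
with $0\le H\le1$.
Here $c(\e,\e')=c(\e',\e)$, $q(\e)$, and $p(\e)$ are the rates per unit energy of elastic collisions, dipolar relaxation, and pumping at $H=1$.
By detailed balance, $q$ is also the rate at which bright atoms are created.
The total pumping rate is $Nj=\int pH=\int q(1-H)$.

We begin with lower bounds on these rates.
For isotropic distributions, the $s$-wave collision kernel is proportional to the smallest of the four momenta involved \cite{Luiten96}.
For $\e<\e'$, collisions in the core therefore contribute
\begin{multline}
\frac{2\sigma\bar vn_ce^{-x_0-\e}}{\sqrt\pi\,\lambda^3}\int_{\rm core}\!d^3r\int_0^\infty\!dt\,\min(\sqrt{\e-V},\sqrt t\,)\\
\times f_0(t+V+\e'-\e)\,[1+f_0(t+V)]
\label{eq:kernel}
\end{multline}
to $c$.
Here $\bar v=\sqrt{8k_BT/\pi m}$, $t$ is the final kinetic energy of the dark atom, and points with $V>\e$ are excluded.
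The prefactor gives a fast atom the collision rate $n\sigma v$.
We use $f_0(y+d)[1+f_0(y)]\ge e^{-d}f_0(y)$ and expand $f_0(y)=\sum_kz^ke^{-ky}$.
For a kinetic energy $K$ the $t$ integral gives $\frac{\sqrt\pi}{2}k^{-3/2}\erf\sqrt{kK}$, and $\erf\sqrt{kK}\ge\erf\sqrt K$.
Hence
\begin{gather}
c(\e,\e')\ge C\,g(\e)\,e^{-\e'},\qquad C=N\sigma\bar vn_ce^{-x_0},
\label{eq:c}\\
g(\e)=\frac1N\int_{\rm core}n\,\erf\sqrt{\e-V}\,d^3r.\nonumber
\end{gather}

Next, let $\beta$ be a lower bound on the rate coefficient for relaxation of a bright atom to the dark state.
Bose stimulation only increases this rate, so that $q\ge q_0$ with
\begin{equation}
q_0(\e)=\frac{2\beta n_ce^{-x_0-\e}}{\sqrt\pi}\int_{\rm core}n\,\sqrt{\e-V}\,d^3r.
\end{equation}
Its integral is $Q=\beta n_ce^{-x_0}I$, where $I=\int_{\rm core}ne^{-V}d^3r$.

The density $n$ is a sum of Boltzmann clouds proportional to $e^{-kV}$.
Per atom, cloud $k$ contributes $[k/(k+1)]^{3/2}(1-e^{-(k+1)\eta})$ to $I$, which is smallest for $k=1$.
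For $k=1$, $g$ is the probability that both $\xi+V<\e$ and $V_\perp<\eta$.
The variables $\xi$, $V_\perp$, and $V-V_\perp$ are independent and gamma distributed, with shapes $1/2$, $1$, and $1/2$.
The second condition makes the first more likely, and narrower clouds make both more likely.
With $\varphi=1-e^{-\eta}$ we obtain
\begin{equation}
\begin{split}
I&\ge2^{-3/2}(1-e^{-2\eta})N,\\
g(\e)&\ge\varphi\,[1-(1+\e)e^{-\e}].
\end{split}
\label{eq:Ig}
\end{equation}

Finally, in spin equilibrium the illuminated region holds $N_ce^{-x_0-s}$ bright atoms, where $N_c=Nz/\Li_3(z)$.
Their excess energy $\delta=\e-s>0$ is gamma distributed with shape 3, and so
\begin{equation}
p(\e)=\tfrac12\Gamma_{\rm OP}N_ce^{-x_0-s}\,\delta^2e^{-\delta}.
\label{eq:p}
\end{equation}

Let us now bound $j$.
Multiplying Eq.~(\ref{eq:kin}) by $H$ and integrating yields
\begin{equation}
Nj=\int q(1-H)^2+\int pH^2+\mathcal D,
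\label{eq:diss}
\end{equation}
where $\mathcal D=\iint_{\e<\e'}c\,[H(\e)-H(\e')]^2$.
The kernel in Eq.~(\ref{eq:c}) is separable, a property known from neutron thermalization \cite{Wigner44}, and this turns $\mathcal D$ into a local expression.
Define $M(\e)=\int_\e^\infty e^{\e-\e'}H(\e')\,d\e'$, so that $M'=M-H$.
Differentiation shows that
$\int_\e^\infty e^{-\e'}H^2d\e'-e^{-\e}M^2=\int_\e^\infty e^{-\e'}M'^2d\e'$, and therefore
\begin{multline}
\int_\e^\infty e^{-\e'}[H(\e)-H(\e')]^2d\e'\\
=e^{-\e}M'(\e)^2+\int_\e^\infty e^{-\e'}M'(\e')^2\,d\e'.
\end{multline}
We multiply by $Cg(\e)$, integrate, and find
\begin{equation}
\mathcal D\ge C\int e^{-\e}\,W M'^2\,d\e,\qquad W=g+\int_0^\e g.
\label{eq:D}
\end{equation}
Equation~(\ref{eq:Ig}) implies $W\ge\varphi(\e-1)$.

Take any two probability densities $a(\e)$ and $b(\e)$, and set $F=\int_0^\e(a-b)$ and $A=F+F'$.
Since $F(0)=F(\infty)=0$ and $H=M-M'$, partial integration gives
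\begin{equation}
1=\int a(1-H)+\int bH-\int AM'.
\end{equation}
The Cauchy-Schwarz inequality, with Eqs.~(\ref{eq:diss}) and (\ref{eq:D}), leads to
\begin{equation}
\frac1{Nj}\le\int\frac{a^2}{q}+\int\frac{b^2}{p}+\frac1C\int\frac{A^2e^{\e}}{W}.
\label{eq:thomson}
\end{equation}
This is a form of Thomson's principle for resistor networks \cite{Doyle84}.

We choose $a=q_0/Q$, and $b=\delta e^{-\delta}$ for $\delta>0$.
The first integral is then at most $1/Q$, and the second equals $2e^{x_0+s}/(\Gamma_{\rm OP}N_c)$.
In the third, $A=P$ for $\e<s$ and $A=P-1+e^{-\delta}$ for $\e>s$, where
\begin{equation}
P(\e)=\frac1I\int_{\rm core}ne^{-V}\erf\sqrt{\e-V}\,d^3r.
\end{equation}
We assume $\eta\ge1$ and $s\ge5$.
For $\e<2$ we use $P\le1$ and $P\le Ng/I\le2^{3/2}W/\varphi$.
For $2<\e<s$ we use $P\le1$.
For $\e>s$, the inequality $\erfc\sqrt y\le e^{-y}$ gives $1-P\le(N/I)e^{-\e}<e^{-\delta}$, so that $0\le A\le e^{-\delta}$.
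The three ranges add up to
\begin{equation}
\varphi\int\frac{A^2e^\e}{W}\le2^{3/2}(e^2-1)+\int_2^s\frac{e^\e\,d\e}{\e-1}+\frac{e^s}{s-1}.
\end{equation}
The first two terms are bounded by $e^s/(s-3)$.
Indeed, at $s=5$ they sum to $66.3<e^5/2$, and for $s\ge5$ the bound grows faster because $(s-4)(s-1)\ge(s-3)^2$.
With $\kappa=1/(s-3)+1/(s-1)$ we arrive at our main result,
\begin{multline}
\frac1j\le\frac{2^{3/2}\,e^{x_0}}{(1-e^{-2\eta})\,\beta n_c}
+\frac{\kappa\,e^{x+\eta}}{(1-e^{-\eta})\,\sigma\bar vn_c}\\
+\frac{\Li_3(z)}{z}\,\frac{2e^{x+\eta}}{\Gamma_{\rm OP}}.
\label{eq:main}
\end{multline}
The three terms represent the spin flip, the collisional climb, and the pumping.

Equation~(\ref{eq:main}) has two consequences.
First, the slow dipolar process is penalized only by $e^{x_0}$.
The large factor $e^{x+\eta}$ falls on elastic collisions, which in chromium are about a hundred times faster.
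A photon can thus remove several $k_BT$ at a moderate cost in rate.
Second, the central density is no longer an obstacle.
Suppose that $n_c$ is raised at fixed $z$, $x_0$, $x$, and $n_ce^{-\eta}$, with the pumping rate and trap frequencies following the collision rate.
Then neither the loss per event nor any term in Eq.~(\ref{eq:main}) increases.

For comparison, the rate equations of Ref.~\cite{Volchkov14} for a uniform beam give $j\le\beta^-\bar ne^{-x}$, with the mean density $\bar n$ and a relaxation coefficient $\beta^-$ that we treat as constant.
With a background loss rate $\gamma$, the efficiency obeys
\begin{equation}
\chi\le\frac{x-\theta}{\mathcal V\bar n+\gamma/j}\le e^{-1-\theta/2}\sqrt{\frac{\beta^-}{\mathcal V\gamma}}.
\label{eq:uniform}
\end{equation}
The right-hand side is about 20 for the chromium parameters below.
It is attained at a single density, beyond which the optimized ratio falls off like $\ln\bar n/\bar n$.
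When the second term of Eq.~(\ref{eq:main}) dominates, the dark core replaces $\beta^-$ by $\sigma\bar v/\kappa$ and $\bar n$ by the freely adjustable $n_p$.

Could another geometry do much better?
Consider a nondegenerate gas with $n=n_0e^{-V}$ in an arbitrary static trap, an arbitrary splitting $x(\mathbf r)\ge0$, and an arbitrary static pumping rate.
We drop the ergodic assumption and let $\beta_{\max}$ bound the relaxation coefficient from above.
Write $y=V+x$.
The stationary bright distribution is a sum over the histories of atoms created by spin flips.
Pumping only removes histories, so the distribution nowhere exceeds its spin-equilibrium value, whose density is $n_0e^{-y}$.

An atom pumped at a point with $y>Y$ has a total energy above $Y$, and it can enter this energy range only in a collision.
By Eq.~(\ref{eq:kernel}), the local equilibrium rate of elastic transitions between kinetic energies $K<K'$ is $\sigma\bar vnn_0e^{-y-K'}\erf\sqrt K$.
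Integration over $K<Y-y<K'$ and over space gives at most $N\sigma\bar vn_0Ye^{-Y}$.
The thermal probability of a kinetic energy above $K$ is at most $(1+K)e^{-K}$, so spin flips add at most $N\beta_{\max}n_0(1+Y)e^{-Y}$.
The fraction of pumping events with $y>Y$ is therefore at most
\begin{equation}
\frac{\Gamma_0}{j}(1+Y)e^{-Y},\qquad\Gamma_0=(\sigma\bar v+\beta_{\max})\,n_0.
\end{equation}
Let $Y_*\ge0$ be the value at which this expression equals 1.
We integrate over $Y$ and use Jensen's inequality, $\ln(n_0/\langle n\rangle)\le\langle V\rangle$, where the averages run over pumping events.
The result is
\begin{equation}
\langle x\rangle+\ln\frac{n_0}{\langle n\rangle}\le Y_*+1+\frac1{1+Y_*}.
\label{eq:ceiling}
\end{equation}
The energy per event and the suppression of light-assisted loss thus share one budget, which is close to $\ln(\Gamma_0/j)$.

For the dark core the left-hand side is at least $x+\eta$.
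Take $\eta$ large at fixed $x_0$, with pumping fast enough that the second term of Eq.~(\ref{eq:main}) dominates.
Then $\kappa\simeq2/s$, and for $\beta_{\max}\ll\sigma\bar v$ we have $Y_*\le x+\eta+\ln2+o(1)$.
In this limit, no static scheme with the same rate and the same energy per event can lower the light-assisted loss by more than a further factor $2e\approx5.4$.

To follow the cooling into the degenerate regime, we use the entropy per atom in units of $k_B$, $\mathcal S=4\Li_4(z)/\Li_3(z)-\ln z$.
We set $\chi=d\mathcal S/d\ln N$, which agrees with the usual definition for $z\ll1$.
Slow changes of the trap conserve $\mathcal S$.
Losing an atom of energy $\e$ raises it by $(4\Li_4/\Li_3-\e)/N$.
For background loss this is at most $1/N$.
Atoms lost by three-body recombination carry a mean kinetic energy of at least $\frac32\zeta(\frac52)/\zeta(\frac32)>\frac34$, and atoms lost in the light carry at least $\eta$.
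Each raises $\mathcal S$ by less than $13/(4N)$.
Assuming that the collision products leave the trap, we obtain
\begin{equation}
-\dot{\mathcal S}\ge R=j(x-\theta)-\gamma-\tfrac{13}{4}\Lambda,\qquad
\chi\ge\frac{R}{\gamma+\Lambda},
\label{eq:R}
\end{equation}
where $\Lambda=\Lambda_3+\mathcal Vn_pj$ and the second inequality requires $R>0$.
The three-body loss rate is $L_3\int n^3d^3r/N$.
Minkowski's inequality for the sum of Boltzmann clouds bounds it by
\begin{equation}
\Lambda_3=\frac{L_3n_c^2}{3^{3/2}}\,\frac{\Li_2(z)^3}{z^2\Li_3(z)}.
\label{eq:L3}
\end{equation}

We now turn to $^{52}$Cr.
A bright and a dark atom scatter in the $s$ wave only in the symmetric spin state, so that $\sigma=4\pi a_6^2=3.70\times10^{-16}\,$m$^2$ for $a_6=102.5\,a_0$ \cite{Pasquiou10}.
For a pair with relative energy $E$ and splitting $\Delta E=x_0k_BT$, the Born cross section \cite{Hensler03,Pasquiou10} gives the relaxation coefficient $\sigma_d[1+h(w)]\sqrt{(E+\Delta E)/m}$.
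This includes the weight $1/2$ of the symmetric state.
Here $w^2=1+\Delta E/E$ and
\begin{align}
\sigma_d&=\frac{8\pi}{15}J^3\Big[\frac{\mu_0(g_J\mu_B)^2m}{4\pi\hbar^2}\Big]^2=3.22\times10^{-18}\,\mathrm m^2,\nonumber\\
h(w)&=-\frac12-\frac38\,\frac{(1-w^2)^2}{w(1+w^2)}\ln\frac{(1-w)^2}{(1+w)^2}.
\end{align}
The coefficient has its minimum near $E=1.7\Delta E$, and we may take $\beta=1.1\,\sigma_d\sqrt{\Delta E/m}$.
Pumping takes $4/3$ photons on average, each adding two recoil energies, which gives $\theta=2.7\,\mu\mathrm K/T$.

From Ref.~\cite{Volchkov14} we take $\gamma^{-1}=27\,$s and the light-assisted loss coefficient $\beta_{\rm LC}=8\times10^{-15}\,$m$^3$s$^{-1}$ for the linewidth $\Gamma=2\pi\times5\,$MHz.
That coefficient was extracted using peak densities.
We allow a factor of ten for the conversion to local densities and set $\mathcal V=2.6\times10^{-21}\,\mathrm m^3\approx10\beta_{\rm LC}/\Gamma$.
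The additional suppression of Ref.~\cite{Ruhrig15} is not used.
For three-body loss we adopt the preliminary value $L_3=10^{-41}\,$m$^6$s$^{-1}$ of Ref.~\cite{Hensler05}.

The sequence starts with $2\times10^5$ atoms at $z=0.02$, the PSD at which the experiment of Ref.~\cite{Volchkov14} ended.
A nearly isotropic trap is adjusted to hold $n_c=10^{20}\,$m$^{-3}$, so that $T=1.264\,z^{-2/3}\,\mu$K.
We choose $x_0=1.5$, $u=3.5$, $\eta=2$, and $\Gamma_{\rm OP}=1200\sqrt{\tilde T}\,$s$^{-1}$, where $\tilde T=T/\mu$K.
The initial core radius is $10\,\mu$m, and the magnetic field falls from 190 to 14\,mG.
The angular trap frequency exceeds $2500\sqrt{\tilde T}\,$s$^{-1}$, compared with an elastic rate of about $370\sqrt{\tilde T}\,$s$^{-1}$ for bright atoms.
All rates in Eq.~(\ref{eq:kin}) share the factor $\sqrt{\tilde T}$, so $H$ changes little along the way.
We find $\mathcal Vn_p\le0.0371$ and
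\begin{equation}
j\ge\frac{\sqrt{\tilde T}}{2.36+1.06+1.83\,\Li_3(z)/z}\;\mathrm s^{-1}.
\label{eq:jCr}
\end{equation}
Both bounds in Eq.~(\ref{eq:R}) increase with $j$ for these parameters, so we may insert Eq.~(\ref{eq:jCr}).
Table~\ref{tab:Cr} lists the outcome.

\begin{table}
\caption{\label{tab:Cr}Cooling of $^{52}$Cr according to Eqs.~(\ref{eq:R}), (\ref{eq:L3}), and (\ref{eq:jCr}).
Rates are in s$^{-1}$.
The entries for $j$, $R$, and $\chi$ are lower bounds.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$z$ & $T$ ($\mu$K) & $\mathcal S$ & $j$ & $\Lambda_3$ & $R$ & $\chi$\\
\hline
0.02 & 17.2 & 7.91 & 0.788 & 0.0195 & 3.6 & 42\\
0.05 & 9.31 & 6.98 & 0.580 & 0.0199 & 2.5 & 32\\
0.1 & 5.87 & 6.28 & 0.459 & 0.0206 & 1.9 & 25\\
0.2 & 3.70 & 5.56 & 0.362 & 0.0221 & 1.3 & 19\\
0.4 & 2.33 & 4.80 & 0.284 & 0.0258 & 0.93 & 12\\
0.7 & 1.60 & 4.13 & 0.231 & 0.0355 & 0.58 & 7.2\\
0.9 & 1.36 & 3.78 & 0.209 & 0.0497 & 0.40 & 4.3\\
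1 & 1.26 & 3.60 & 0.200 & 0.0713 & 0.28 & 2.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

The efficiency starts above 42 and still exceeds 17 at ten times the initial PSD.
At equal peak density and $T=11\,\mu$K, the light-assisted loss per unit of entropy removed is about 19 times smaller than for a uniform beam at the final field of Ref.~\cite{Volchkov14}, where $x=0.85$.
As $z$ grows, the bound on $j$ falls while $\theta$ and $\Lambda_3$ rise, so the bounds on $R$ and $\chi$ decrease monotonically.
Evaluating each interval at its end therefore gives
\begin{equation}
\ln\frac{N_i}{N_f}\le\sum\frac{|\Delta\mathcal S|}{\chi}<0.41,\qquad
t\le\sum\frac{|\Delta\mathcal S|}{R}<4.8\,\mathrm s.
\end{equation}
The gas reaches the condensation threshold, at a peak density of $2.6\times10^{20}\,$m$^{-3}$, with at least 66\% of its atoms.
Evaporation with a typical $\chi=4$ would retain 34\% over the same range.

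These bounds hold within the model, and we now estimate its limitations.
For $z\ll1$ the bright fraction is about $e^{-x_0}(1-Nj/Q)\approx0.12$, and corrections of this relative size are omitted.
We have also omitted double spin flips, which add to the cooling, as well as mean-field shifts and the finite width of the step.
The last rows of the table are sensitive to $L_3$.
The bound stays positive at $z=1$ only for $L_3<2.2\times10^{-41}\,$m$^6$s$^{-1}$, although it stays positive up to $z=0.4$ even for $L_3=10^{-40}\,$m$^6$s$^{-1}$.

The purity of the dark state matters as well.
Suppose that imperfect polarization or field alignment excites illuminated dark atoms at the rate $\alpha\Gamma_{\rm OP}$.
This roughly replaces $pH$ by $p(H-\alpha e^x)$ in Eq.~(\ref{eq:kin}), which multiplies the net rate by $1-\alpha e^x$.
The extra photons add about $2\theta\alpha\Gamma_{\rm OP}e^{-\eta}$ to $\dot{\mathcal S}$.
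At $z=1$ we estimate that $R$ drops by $900\,\alpha\,$s$^{-1}$, so $\alpha$ must stay below $3\times10^{-4}$.
The polarization ratio of more than 4000 in Ref.~\cite{Volchkov14} is near this limit.
Technical heating, reabsorption, and collision products that remain trapped are not included, and they may have affected the earlier experiments.
Any heating per event that is proportional to the local density adds to $\theta$ and is suppressed by the same factor $e^{-\eta}$ as the loss.

For dysprosium, Ref.~\cite{Volchkov14} anticipates an easier path, owing to faster relaxation and a lower critical density at the recoil temperature.
Faster relaxation shrinks the first term of Eq.~(\ref{eq:main}), which allows a larger $x_0$ and may make the step unnecessary.
The lower density is a less certain advantage.
In the quasistatic theory of light-assisted collisions \cite{Burnett96}, $\mathcal V$ scales with the cube of the pumping wavelength, and this cancels the reduction of the critical density.
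A dark core should therefore be useful for dysprosium too.
A quantitative prediction would need a measured $\mathcal V$ and the inclusion of elastic dipolar scattering.

In conclusion, the density limit that light-assisted collisions impose on demagnetization cooling comes from pumping the atoms where their spins flip.
With a dark core, the loss is set by the density of the wings, while elastic collisions sustain the cooling rate.
We have bounded this rate from below up to the onset of condensation, and shown that the trade-off between rate, energy per photon, and loss is asymptotically optimal up to a constant factor among static schemes.
For chromium, the model predicts condensation without evaporation, at a cost of fewer than two pumping photons per atom from a PSD of 0.02.
This prediction remains to be tested experimentally.

\end{document}
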